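\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Step}{Step}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\hk}{{\widehat{k}}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\AR}{\mathrm{AR}}
\newcommand{\copt}{c_{\mathrm{opt}}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Asymptotics and the critical dimension for\\ cross-validated nearest neighbor classification}
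\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of neighbors in a nearest neighbor classifier is commonly chosen by minimizing the leave-one-out error count. Under standard smoothness conditions, we prove that this choice attains the optimal regret to first order if and only if the dimension $d$ is at least three. When $d=2$, the selected number of neighbors, divided by $n^{2/3}$, converges in distribution to the minimizer of an explicit Gaussian process with drift. When $d=1$, the expected regret is $n^{-2/3+o(1)}$, although $n^{-4/5}$ is attainable.
\end{abstract}

\section{Introduction}\label{sec:intro}

The $k$-nearest neighbor classifier gives a new observation the label held by the majority of the $k$ training points closest to it. Its accuracy is governed by $k$. A standard way to choose $k$ is to classify each training point from the remaining ones and to minimize the number of mistakes. Whether this leave-one-out rule does asymptotically as well as the best $k$ is the question addressed in this article.

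We measure performance by the regret, that is, the excess of the error probability over that of the Bayes rule. For twice differentiable class densities on $\mathbb{R}^d$, the best $k$ has order $n^{4/(d+4)}$ and its regret has order $n^{-4/(d+4)}$. We show that cross-validation attains this regret, including its constant, when $d\geq3$. It misses the constant when $d=2$, and misses the rate when $d=1$.

Our starting point is the analysis of highest-density regions by Samworth and Wand (2010). They approximate the probability content of the symmetric difference between an estimated and a true level set, uniformly in the smoothing parameter. Their method is to localize to a shrinking neighborhood of the boundary, to replace the estimator there by a sum of independent terms, and to integrate a normal approximation across the boundary. We use this method for another purpose. In classification, the content of the symmetric difference between the estimated and the Bayes regions determines the \emph{variance of the cross-validation criterion}. If the estimated boundary is displaced by about $w$, then the regret has order $w^2$, while the criterion has noise of order $(w/n)^{1/2}$. At the best $k$ we have $w\asymp n^{-2/(d+4)}$, so these orders agree precisely when $d=2$.

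That calculation treats the validation data as independent of the classifier. In leave-one-out cross-validation they are not, since each observation also votes on about $k$ others, and the vote enters through a discontinuous function. We deal with this by conditioning on one of the two classes. Within a small cell, the points of the other class then influence the classifier only through their number.

For squared error loss, the optimality of cross-validation was established in the 1980s; see Hall (1983) and Stone (1984) for density estimation, and H\"ardle and Marron (1985) and Li (1987) for regression. Azadkia (2019) gives finite-sample results for nearest neighbor regression. Less is known for misclassification loss. Hall, Park and Samworth (2008) found the asymptotically optimal $k$ and proposed a bootstrap selector, which they assessed by simulation. Samworth (2012) extended their regret expansion to weighted rules. The accuracy of the leave-one-out error count for a given $k$ is studied by Rogers and Wagner (1978), Devroye and Wagner (1979), Devroye, Gy\"orfi and Lugosi (1996, Chapter 24) and Celisse and Mary-Huard (2018). The high-probability bounds in the last two works are on the scale $kn^{-1/2}$, which is too coarse for our question.

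Two other lines of work anticipate parts of the answer. Ghosh and Hall (2008) argue that cross-validation estimates error rates well but is too noisy to tune a classifier; see also Hall and Kang (2005). Our results confirm this for nearest neighbors when $d\leq2$, and show that it is false to first order when $d\geq3$. For data splitting, where the validation sample really is independent, oracle inequalities under a margin condition have a remainder of roughly $n^{-2/3}$ in the present setting [Massart (2007), Chapter 8]. This is the scale of the cube root asymptotics of Kim and Pollard (1990). We know of no earlier result that gives the first-order regret of the leave-one-out choice of $k$, its limit law in the plane, or its rate on the line.

Section \ref{sec:crit} gives approximations to the cross-validation criterion. Section \ref{sec:sel} draws the consequences for the selected classifier. All proofs are in the Appendix.

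\section{Asymptotic results for the criterion}\label{sec:crit}

Let $(X,Y),(X_1,Y_1),\ldots,(X_n,Y_n)$ be independent with law $P$ on $\mathbb{R}^d\times\{-1,1\}$. Write $\mu$ for the law of $X$ and $m(x)=\E(Y\mid X=x)$. The Bayes classifier is $g^*=\sgn m$, where $\sgn0=1$. Let $S_k(x)$ be the sum of the labels of the $k$ observations nearest to $x$ in Euclidean distance, with ties broken by index, and let $\widehat g_k=\sgn S_k$.

As in Hall, Park and Samworth (2008) and Samworth (2012), errors are counted on a compact set $\cR$. The symmetric difference between the estimated and the Bayes regions, the regret given the data, and the expected regret are
\[
D_k=\{x\in\cR:\widehat g_k(x)\neq g^*(x)\},\qquad
\cE_k=\int_{D_k}|m|\,d\mu,\qquad R_n(k)=\E\,\cE_k .
\]
Let $\widehat g_k^{(-i)}$ be the classifier computed without the $i$th observation, and put
\[
\mathrm{CV}(k)=\frac1n\sum_{i:X_i\in\cR}\ind{\widehat g_k^{(-i)}(X_i)\neq Y_i},\qquad
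\hE_k=\mathrm{CV}(k)-\frac1n\sum_{i:X_i\in\cR}\ind{g^*(X_i)\neq Y_i}.
\]
Thus $\mathrm{CV}(k)$ and $\hE_k$ have the same minimizers, and $\E\,\hE_k=R_{n-1}(k)$. Our conditions are the following.

\begin{enumerate}
\item[(A1):] $\cR$ is a compact, smooth, $d$-dimensional manifold with boundary. On an open set containing $\cR$, the measures $\P(X\in\cdot\,,Y=y)$, $y=\pm1$, have positive, twice continuously differentiable densities $f_y$. Some positive moment of $\|X\|$ is finite.
\item[(A2):] The set $\cS=\{x\in\cR:m(x)=0\}$ is nonempty, and zero is a regular value both of $m$ on $\cR$ and of its restriction to $\partial\cR$. With $f=f_1+f_{-1}$, with $a_d$ the volume of the unit ball and with $\nabla^2$ the Laplacian, the function
\[
b=\frac{f\,\nabla^2m+2\,\nabla m\cdot\nabla f}{2(d+2)\,a_d^{2/d}f^{1+2/d}}
\]
does not vanish identically on $\cS$.
\item[(A3):] $k$ ranges over $\cK=\{k\in\mathbb{N}:n^\beta\leq k\leq n^{1-\beta}\}$, where $0<\beta<\min(4,d)/(d+4)$.
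\end{enumerate}
Condition (A2) says that the class densities cross at an angle and that the leading bias term is present. The upper bound on $\beta$ only ensures that the optimal $k$ lies well inside $\cK$.

Let $\sigma$ be the measure on $\cS$ with density $f/\|\nabla m\|$ with respect to $(d-1)$-dimensional volume, which is counting measure when $d=1$. Set
\[
\kappa_1=\tfrac12\sigma(\cS),\qquad \kappa_2=\tfrac12\int_\cS b^2\,d\sigma,\qquad
\AR(c)=\frac{\kappa_1}{c}+\kappa_2c^{4/d}.
\]
Under (A1)--(A3), Theorem 1 of Samworth (2012), applied with equal weights, states that
\begin{equation}\label{eq:known}
R_n(k)=\{\kappa_1k^{-1}+\kappa_2(k/n)^{4/d}\}\{1+o(1)\}
\end{equation}
uniformly for $k\in\cK$; see also Hall, Park and Samworth (2008). The same expansion holds for $R_{n-1}(k)$. Hence
\[
R_n^*=\min_{k\in\cK}R_n(k)\sim\AR(\copt)\,n^{-4/(d+4)},\qquad
\copt=\{d\kappa_1/(4\kappa_2)\}^{d/(d+4)}.
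\]
Throughout, we write
\[
h=(k/n)^{1/d},\qquad w=k^{-1/2}+h^2 .
\]
These are the orders of the neighborhood radius and of the displacement of the boundary, and $R_n(k)\asymp w^2$.

\begin{theorem}\label{thm:unif}
Assume \textup{(A1)--(A3)} and let $\eps,q>0$. With probability $1-O(n^{-q})$, for all $k\in\cK$,
\begin{align}
|\cE_k-R_n(k)|&\leq n^\eps w^2\{h^{d-1}\min(1,h/w)\}^{1/2},\label{eq:conc}\\
\hE_k&\geq\cE_k-n^\eps(w/n)^{1/2}.\label{eq:dev}
\end{align}
\end{theorem}

When $d\geq2$, the first bound shows that $\cE_k/R_n(k)\to1$ uniformly in $k$. The second says that cross-validation is, up to the factor $n^\eps$, no more optimistic than validation on $n$ fresh observations. A one-sided bound suffices for selection, because overestimation need only be ruled out at finitely many deterministic values of $k$.

In the plane, we need the noise itself. Let $W$ be a standard Brownian motion and, for $c>0$ and $x\in\cS$, let $\xi_c(x)=b(x)c+W(c)/c$. Let $G$ be a centered Gaussian process on $(0,\infty)$ with covariance
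\begin{equation}\label{eq:Gamma}
\Gamma(c,c')=\frac12\int_\cS\E\bigl(|\xi_c|+|\xi_{c'}|-|\xi_c-\xi_{c'}|\bigr)\,d\sigma .
\end{equation}

\begin{theorem}\label{thm:gauss}
Assume \textup{(A1)--(A3)} and $d=2$. Then $G$ exists and has a continuous version, and we can write
\[
n^{2/3}\,\hE_{\lfloor cn^{2/3}\rfloor}=\AR(c)+G_n(c)+\zeta_n(c).
\]
Here, on every compact interval $I\subset(0,\infty)$, the process $G_n$ converges weakly to $G$ in the uniform norm and $\inf_I\zeta_n\geq-o_p(1)$. Moreover, $\zeta_n(c)=o_p(1)$ for each $c$.
\end{theorem}

With $\phi$ and $\Phi$ the standard normal density and distribution function,
\[
\Var G(c)=\int_\cS\Bigl[\frac{2\phi(bc^{3/2})}{c^{1/2}}+bc\{2\Phi(bc^{3/2})-1\}\Bigr]d\sigma .
\]
This has the same form as the symmetric difference risk in Theorem 1 of Samworth and Wand (2010).

\section{Selection of the number of neighbors}\label{sec:sel}

Let $\hk$ be any measurable minimizer of $\mathrm{CV}(k)$ over $\cK$, and let $\widehat c=\hk\,n^{-4/(d+4)}$. The selected classifier is $\widehat g_\hk$, computed from the same observations that were used to choose $\hk$.

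\begin{theorem}\label{thm:high}
Assume \textup{(A1)--(A3)} and $d\geq3$. Then
\[
\frac{\E\,\cE_\hk}{R_n^*}\to1,\qquad
\frac{\cE_\hk}{\min_{k\in\cK}\cE_k}\stackrel{p}{\to}1,\qquad
\widehat c\stackrel{p}{\to}\copt .
\]
\end{theorem}

\begin{theorem}\label{thm:two}
Assume \textup{(A1)--(A3)} and $d=2$. Almost surely, $\AR+G$ has a unique minimizer $c_\infty\in(0,\infty)$. Its distribution is not a point mass, and
\[
\widehat c\stackrel{d}{\to}c_\infty,\qquad
\frac{\cE_\hk}{R_n^*}\stackrel{d}{\to}\frac{\AR(c_\infty)}{\AR(\copt)},\qquad
\liminf_{n\to\infty}\frac{\E\,\cE_\hk}{R_n^*}>1 .
\]
\end{theorem}

\begin{theorem}\label{thm:one}
Assume \textup{(A1)--(A3)} and $d=1$. Then $\E\,\cE_\hk=n^{-2/3+o(1)}$, so that $\E\,\cE_\hk/R_n^*=n^{2/15+o(1)}$.
\end{theorem}

Together these results answer the question in Section \ref{sec:intro}.

\begin{cor}
Under \textup{(A1)--(A3)}, $\E\,\cE_\hk/R_n^*\to1$ if and only if $d\geq3$.
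\end{cor}

The failures in Theorems \ref{thm:two} and \ref{thm:one} occur for every fixed distribution that satisfies the conditions. The restrictions to $\cR$ and $\cK$ are those under which the benchmark (\ref{eq:known}) is available. We make no claim about errors in the tails of $\mu$, or about $k$ outside $\cK$.

\appendix
\section*{Appendix: Proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We take $n$ large, put $\ell=\log n$, and write $C$ for positive constants that do not depend on $n$ or $k$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-q})$ for every $q$, uniformly in any indices. Polynomially many such events may be intersected. We write $U\prec V$ if, for every $\eps>0$, we have $|U|\leq n^\eps V$ w.o.p. This notation is also used for deterministic quantities. The open ball with center $x$ and radius $r$ is $B(x,r)$.

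Define the strip $A(s)=\{x\in\cR:|m(x)|\leq s\}$. Near each point of the compact set $\cS$, the function $m$ can be used as one of $d$ local coordinates. Hence, for $s>0$ and small $r>0$,
\begin{equation}\label{eq:strip}
\mu\{A(s)\}\leq Cs,\qquad \mu\{A(s)\cap B(x,r)\}\leq Cr^{d-1}\min(r,s),
\end{equation}
and $A(s)$ meets at most $Cr^{-d}(r+s)$ cubes of a grid of side $r$.

We always use strips $A=A(s)$ with $\ell^2w\leq s=o(1)$. A \emph{cell} is a nonempty intersection of $A$ with a half-open grid cube of diameter $\gamma h$, where $\gamma$ is a small constant fixed in Step \ref{s:cell}. Put
\[
\lambda=k\min(1,s/h),\qquad M=n(h+s)/k,\qquad v=ns(\lambda/k)^{1/2}.
\]
There are at most $CM$ cells, and each cell $Q$ has $n\mu(Q)\leq C\lambda$. Since $s\geq k^{-1/2}$, we also have $1\leq M\leq2v$. For any fixed $L$, the cells can be divided into a bounded number of \emph{classes}, such that cells in the same class are more than $Lh$ apart.

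Unless stated otherwise, we work in the Poisson model, in which the data form a Poisson process of intensity $nP$. Mason and Polonik (2009) similarly combine Poissonization with blocking along the boundary of a level set. The points with label $y$ form a process $\Pi_y$ with intensity measure $\nu_y=nP(\cdot\times\{y\})$, and $\Pi_1$ and $\Pi_{-1}$ are independent. Classifiers are defined arbitrarily if there are too few points. The Poisson sample has size $n$ with probability at least $1/(en^{1/2})$, so every statement that holds w.o.p.\ remains true for sample size $n$.

\subsection*{Proof of Theorem \ref{thm:unif}}

We first confine all disagreements with the Bayes rule to a strip. We then write the error of the criterion as a sum of centered contributions from the cells.

\begin{Step}\label{s:loc}
We localize and linearize the vote. For $x\in\cR$, let $\cB_t(x)$ be the closed ball centered at $x$ with $n\mu\{\cB_t(x)\}=t$. Expand $z\mapsto\{m(z)-m(x)\}f(z)$ to second order at $x$. The linear term integrates to zero over any shell centered at $x$. Therefore, uniformly for $x\in\cR$ and $0\leq t<t'\leq2k$,
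\begin{align}
n\int_{\cB_{t'}(x)\setminus\cB_t(x)}m\,d\mu&=(t'-t)\{m(x)+O(h^2)\},\label{eq:shell}\\
n\int_{\cB_k(x)}m\,d\mu&=k\{m(x)+b(x)h^2+o(h^2)\}.\label{eq:ball}
\end{align}

Balls and shells form a Vapnik--Chervonenkis class. Apply the relative deviation inequalities for such classes [Boucheron, Bousquet and Lugosi (2005), Theorem 5.1], conditionally on the sample size. They show that w.o.p., for all balls and shells $F$ and for $y=\pm1$,
\begin{equation}\label{eq:vc}
|\Pi_y(F)-\nu_y(F)|\leq\ell\{n\mu(F)\}^{1/2}+\ell^2 .
\end{equation}
The same is true of the sets $F\cap A$, for any given deterministic set $A$.

On this event, the $k$ nearest neighbors of $x\in\cR$ are the points in $\cB_t(x)$ for some $t=k+O(\ell k^{1/2})$. We ignore distance ties, which almost surely affect only a null set of $x$ containing no data point. By (\ref{eq:shell}) and (\ref{eq:vc}),
\begin{equation}\label{eq:lin}
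\Bigl|S_k(x)-\sum_{X_i\in\cB_k(x)}Y_i\Bigr|\leq C\ell^2k^{1/4}+C\ell k^{1/2}\{|m(x)|+h^2\}.
\end{equation}
Using (\ref{eq:ball}) and (\ref{eq:vc}) again gives $|S_k(x)-km(x)|\leq C\ell kw$. Deleting an observation changes $S_k(x)$ by at most 2. Thus w.o.p.\ $\widehat g_k$ and all the $\widehat g_k^{(-i)}$ agree with $g^*$ on $\cR\setminus A(\ell^2w)$, and they use only neighbors within distance $Ch$.

It follows that $(\cE_k,\hE_k)_{k\in\cK}$ coincides w.o.p.\ with a function of the data in a deterministic set of $\mu$-measure $p_n=o(1)$. The same will be true of the auxiliary processes below. The total variation distance between the laws of these data in the Poisson and fixed-size models is that between the $\mathrm{Poisson}(np_n)$ and $\mathrm{Bin}(n,p_n)$ distributions. This is at most $p_n$ [Barbour and Hall (1984)]. So statements about convergence in probability or in distribution also transfer between the two models.
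\end{Step}

\begin{Step}\label{s:conc}
We prove (\ref{eq:conc}). Suppose that $H(x)\in[0,1]$ depends only on the data in $B(x,Ch)$. The variables $\int_QH\,d\mu\in[0,\mu(Q)]$ are independent within each class of cells, and $\sum_Q\mu(Q)^2\leq Cs\lambda/n$. Hoeffding's inequality, applied in each class, gives
\begin{equation}\label{eq:hoeff}
\int_AH\,d\mu-\E\int_AH\,d\mu\prec(s\lambda/n)^{1/2}=s\{h^{d-1}\min(1,h/s)\}^{1/2}.
\end{equation}
Take $s=\ell^2w$. Let $H(x)=|m(x)|/s$ if $x\in D_k$ and $B(x,Ch)$ contains at least $k$ points, and let $H(x)=0$ otherwise. By Step \ref{s:loc}, $\cE_k=s\int_AH\,d\mu$ w.o.p. This proves (\ref{eq:conc}) with some deterministic number in place of $R_n(k)$. Transferring to sample size $n$ and taking expectations shows that this number may be replaced by $R_n(k)$.
\end{Step}

\begin{Step}\label{s:cell}
We decompose the error of the criterion. For later use, we compare $\widehat g_k$ with a general classifier $g$ on $A$. It may be random, provided that $g(x)$ depends only on the data in $\cB_k(x)\setminus A$. Define
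\begin{align*}
\Delta_k(g)&=n\int_{A\times\{-1,1\}}\bigl(\ind{\widehat g_k(x)\neq y}-\ind{g(x)\neq y}\bigr)\,dP(x,y)
-\sum_{X_i\in A}\bigl(\ind{\widehat g_k^{(-i)}(X_i)\neq Y_i}-\ind{g(X_i)\neq Y_i}\bigr),\\
V&=n\mu\{x\in A:\widehat g_k(x)\neq g(x)\}.
\end{align*}
In this step and the next two, we show that
\begin{align}
\Delta_k(g)^+&\prec(MV)^{1/2}+M,\label{eq:a}\\
\E\{\Delta_k(g)^2\}&\prec\E V+v,\label{eq:b}\\
\Delta_k(g)^+&\prec(v_0+v+\lambda)^{1/2}\qquad\text{if $V\prec v_0$ for a deterministic $v_0$.}\label{eq:c}
\end{align}

It suffices to treat the contribution of one label $y$. Put $k_1=\lceil k/2\rceil$ and $k_{-1}=k+1-k_1$. The classifier predicts $y$ exactly when at least $k_y$ of the $k$ nearest neighbors have label $y$. Let $\rho(x)$ be the distance from $x$ to its $k_{-y}$th nearest point of $\Pi_{-y}$, and let $F_x=B(x,\rho(x))$. Because $k_1+k_{-1}=k+1$,
\begin{equation}\label{eq:race}
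\widehat g_k(x)\neq y\quad\Longleftrightarrow\quad\Pi_y(F_x)<k_y .
\end{equation}
By (\ref{eq:vc}) and (A1), we can fix $\gamma$ so that w.o.p.\ $\gamma h<\rho\leq Ch$ on $\cR$. Condition on a realization of $\Pi_{-y}$ with this property, and write $\E'$ and $\P'$ for conditional expectation and probability. The balls $F_x$ are now fixed, and $Q\subset F_x$ for every point $x$ of a cell $Q$.

Fix a cell $Q$, let $N=\Pi_y(Q)$, and for integers $j\geq-1$ and $x\in Q$ set
\[
u_j(x)=\ind{j+\Pi_y(F_x\setminus Q)<k_y}-\ind{g(x)\neq y}.
\]
These functions are nonincreasing in $j$, do not change for $j\geq k$, and are independent of the restriction of $\Pi_y$ to $Q$. Deleting a point with label $y$ does not alter $\rho$. So by (\ref{eq:race}), the contribution of $Q\times\{y\}$ to $\Delta_k(g)$ is
\[
\Delta_Q=\int_Qu_N\,d\nu_y-\int_Qu_{N-1}\,d\Pi_y .
\]
Given $N$, the points in $Q$ are independent with law $\nu_y/\nu_y(Q)$. The Poisson identity $\E\{N\psi(N-1)\}=\nu_y(Q)\E\psi(N)$ therefore gives $\E'\Delta_Q=0$.

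Now write $\Delta_Q=I_Q-J_Q$, where
\[
I_Q=\int_Qu_N\,d(\nu_y-\Pi_y),\qquad J_Q=\int_Q(u_{N-1}-u_N)\,d\Pi_y\geq0 .
\]
Let $V_Q=\int_Q|u_N|\,d\nu_y$, so that $\sum_QV_Q\leq V$. Let
\[
T_Q=\int_Q(u_{N-1}-u_N)\,d\nu_y=\nu_y\{x\in Q:\Pi_y(F_x)=k_y\},
\]
which measures the part of $Q$ where a single vote is decisive. For a fixed function $u$ with $|u|\leq1$, Bernstein's inequality states that $|\int u\,d(\Pi_y-\nu_y)|\leq(2t\int u^2d\nu_y)^{1/2}+t$ with probability at least $1-2e^{-t}$. Apply it, conditionally on the data outside $Q$, to $u_j$ and $u_{j-1}-u_j$ for all $0\leq j\leq k$. We obtain
\begin{equation}\label{eq:IJ}
I_Q\prec V_Q^{1/2}+1,\qquad J_Q\prec T_Q+1 .
\end{equation}
Since $\Delta_Q\leq I_Q$, the Cauchy--Schwarz inequality yields (\ref{eq:a}).
\end{Step}

\begin{Step}\label{s:ties}
We bound the second moment of $T_Q$. Let $x,x'$ be distinct points of $Q$ with $\rho(x')\geq\rho(x)$, and let $e=(x'-x)/\|x'-x\|$. The open ball whose diameter is the segment from $x+\rho(x')e$ to $x'+\rho(x')e$ lies in $F_{x'}\setminus F_x$. Hence
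\[
\nu_y(F_{x'}\setminus F_x)\geq n\|x-x'\|^d/C,\qquad\text{while}\qquad\nu_y(F_x)\geq k/C .
\]
A Poisson variable with mean $t$ takes any given value with probability at most $t^{-1/2}$. Conditioning on the points in $F_x$, we deduce that
\[
\P'\{\Pi_y(F_x)=\Pi_y(F_{x'})=k_y\}\leq Ck^{-1/2}(n\|x-x'\|^d)^{-1/2}.
\]
This bound is symmetric in $x$ and $x'$. Splitting the next integral at $n\|x-x'\|^d=\lambda$ gives
\[
\int_Q(n\|x-x'\|^d)^{-1/2}\,d\nu_y(x')\leq C\int_0^\lambda t^{-1/2}\,dt+\lambda^{-1/2}\nu_y(Q)\leq C\lambda^{1/2}.
\]
Thus $\E'T_Q^2\leq C\nu_y(Q)(\lambda/k)^{1/2}$, and $\sum_Q\E'T_Q^2\leq Cv$.
\end{Step}

\begin{Step}\label{s:sum}
We sum over the cells. Use (\ref{eq:IJ}), together with the bound $|\Delta_Q|\leq n+N$ on the exceptional events. With Step \ref{s:ties} and $M\leq2v$, this gives, for every $\eps>0$,
\[
\sum_Q\E'\Delta_Q^2\leq n^\eps(\E'V+v).
\]
Each $\Delta_Q$ depends on $\Pi_y$ only within distance $Ch$ of $Q$. Under $\P'$, the $\Delta_Q$ in one class are therefore independent and centered. This proves (\ref{eq:b}); the excluded realizations of $\Pi_{-y}$ contribute negligibly, since $|\Delta_k(g)|$ is at most $n$ plus the sample size.

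Suppose that $V\prec v_0$. As $V\leq n$, Markov's inequality gives $\E'V\prec v_0+1$. Since $V_Q\leq C\lambda$, (\ref{eq:IJ}) shows that $\Delta_Q$ equals $\min\{\Delta_Q,n^\eps(\lambda^{1/2}+1)\}$ w.o.p. These truncated variables have nonpositive means, and their second moments are at most $\E'\Delta_Q^2$. Bernstein's inequality for independent variables bounded above, applied in each class, proves (\ref{eq:c}).

Finally, take $g=g^*$ and $s=\ell^2w$. By Step \ref{s:loc}, $\Delta_k(g^*)=n(\cE_k-\hE_k)$ w.o.p. Each of $V$, $v$ and $\lambda$ is at most $Cns$, so (\ref{eq:c}) gives (\ref{eq:dev}). \qed
\end{Step}

\subsection*{Proof of Theorem \ref{thm:gauss}}

When the strip is much thinner than a neighborhood, the observations that validate the classifier are a small fraction of those that train it. We separate the two roles, and then apply a normal approximation across the boundary.

\begin{Step}\label{s:dec}
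We remove the strip from the training data. This step holds in any dimension, provided that
\[
\tau=k^{-1/4}+(s/h)^{1/2}+k^{1/2}s^2/h\to0 .
\]
In that case $\lambda=ks/h=nsh^{d-1}=o(k)$ and $v\leq ns\tau$. For $x\in A$, define
\[
\tS_k(x)=\sum_{X_i\in\cB_k(x)\setminus A}Y_i,\qquad \widetilde g_k=\sgn\tS_k,\qquad
\tD_k=\{x\in A:\widetilde g_k(x)\neq g^*(x)\},
\]
and let
\[
Z_k=\sum_{X_i\in\tD_k}Y_ig^*(X_i)-n\int_{\tD_k}|m|\,d\mu .
\]
We have $\ind{\widetilde g_k(x)\neq y}-\ind{g^*(x)\neq y}=yg^*(x)\ind{x\in\tD_k}$ on $A$. Hence, by Step \ref{s:loc}, w.o.p.
\begin{equation}\label{eq:decomp}
n(\hE_k-\cE_k)=Z_k-\Delta_k(\widetilde g_k).
\end{equation}
Given the data outside $A$, the sets $\tD_k$ are fixed. The $Z_k$ are then centered Poisson integrals of functions bounded by one, with covariances $n\mu(\tD_k\cap\tD_{k'})$.

By (\ref{eq:strip}), $n\mu\{\cB_k(x)\cap A\}\leq C\lambda$. So (\ref{eq:vc}) and (\ref{eq:lin}) give
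\[
\sup_{x\in A}|S_k(x)-\tS_k(x)|\prec k^{1/4}+k^{1/2}s+\lambda^{1/2}+\lambda s\leq C\tau k^{1/2}.
\]
The variable $\tS_k(x)$ is a difference of independent Poisson variables. By (\ref{eq:ball}), uniformly for $x\in A$ and $k'\geq k$,
\begin{equation}\label{eq:mom}
\E\tS_k(x)=k\{m(x)+b(x)h^2+o(w)\},\qquad \Cov\{\tS_k(x),\tS_{k'}(x)\}=k\{1+o(1)\}.
\end{equation}
In particular, $\tS_k(x)$ takes any given value with probability at most $Ck^{-1/2}$.

For $g=\widetilde g_k$ and any $\eps>0$, we have $V\leq n\mu\{x\in A:|\tS_k(x)|\leq n^\eps\tau k^{1/2}\}$ w.o.p. The right-hand side has mean at most $Cn^{1+\eps}s\tau$, and (\ref{eq:hoeff}) applies to it. Therefore $\E V\prec ns\tau$ and $V\prec ns(\tau+h^{(d-1)/2})$. From (\ref{eq:b}) and (\ref{eq:c}),
\begin{equation}\label{eq:rem}
\E\{\Delta_k(\widetilde g_k)^2\}\prec ns\tau,\qquad
\Delta_k(\widetilde g_k)^+\prec\{ns(\tau+h^{(d-1)/2})\}^{1/2}.
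\end{equation}
\end{Step}

\begin{Step}\label{s:fdd}
We find the finite-dimensional limits. From now on $d=2$. Let
\[
\delta=\min(1/100,\,1/3-\beta),\qquad \cK'=\{k\in\mathbb{N}:n^{2/3-\delta}\leq k\leq n^{2/3+\delta}\}\subset\cK,
\]
and use the single strip with $s=n^{-1/3+2\delta}$ for all $k\in\cK'$. If $k=cn^{2/3}$, then $h=c^{1/2}n^{-1/6}$ and $w=\omega(c)n^{-1/3}$, where $\omega(c)=c^{-1/2}+c$. On $\cK'$ we have $\tau+h^{1/2}\leq Cn^{-1/12+2\delta}$, so $ns(\tau+h^{1/2})\leq Cn^{7/12+4\delta}$. By (\ref{eq:rem}),
\begin{equation}\label{eq:rem2}
\E\{\Delta_k(\widetilde g_k)^2\}\leq n^{0.64},\qquad \max_{k\in\cK'}\Delta_k(\widetilde g_k)\leq n^{0.32}\quad\text{w.o.p.}
\end{equation}
Put $G_n(c)=n^{-1/3}Z_{\lfloor cn^{2/3}\rfloor}$. The claims about $\zeta_n$ follow from (\ref{eq:known}), (\ref{eq:conc}), (\ref{eq:decomp}) and (\ref{eq:rem2}).

Fix $c,c'>0$, and let $k=\lfloor cn^{2/3}\rfloor$ and $k'=\lfloor c'n^{2/3}\rfloor$. Suppose that $m(x)=tn^{-1/3}$ with $t\neq0$ fixed, and that $x\to x_0\in\cS$. By (\ref{eq:mom}) and the central limit theorem,
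\[
n^{1/3}\bigl(\tS_k(x)/k,\ \tS_{k'}(x)/k'\bigr)\stackrel{d}{\to}\bigl(t+\xi_c(x_0),\ t+\xi_{c'}(x_0)\bigr).
\]
So $\P(x\in\tD_k\cap\tD_{k'})$ tends to the probability that $-t$ lies both between $0$ and $\xi_c(x_0)$ and between $0$ and $\xi_{c'}(x_0)$. The set of such $t$ has length $(|\xi_c|+|\xi_{c'}|-|\xi_c-\xi_{c'}|)/2$. Also, by (\ref{eq:mom}) and Chebyshev's inequality, for all $k\in\cK'$ and $x\in A$,
\begin{equation}\label{eq:cheb}
\P(x\in\tD_k)\leq\min\{1,Cw^2/m(x)^2\}.
\end{equation}

By (A2), the measure with density $f/\|\nabla m\|$ on the curve $\{x\in\cR:m(x)=u\}$ converges weakly to $\sigma$ as $u\to0$. The coarea formula and dominated convergence in $t$ now give
\[
n^{1/3}\,\E\mu(\tD_k\cap\tD_{k'})\to\Gamma(c,c').
\]
Since $n^{1/3}sh^{1/2}\leq n^{-0.06}$ on $\cK'$, (\ref{eq:hoeff}) shows that $n^{1/3}\mu(\tD_k\cap\tD_{k'})$ is w.o.p.\ within $n^{-1/20}$ of its mean. Thus the conditional covariances of $G_n$ converge in probability to $\Gamma$. The integrands defining $G_n$ are bounded by $n^{-1/3}$. The central limit theorem for Poisson integrals, applied conditionally, shows that the finite-dimensional distributions of $G_n$ converge to those of a centered Gaussian process with covariance $\Gamma$.
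\end{Step}

\begin{Step}\label{s:inc}
We bound the variances of increments. Let $k<k'\leq2k$ belong to $\cK'$, and write $\theta=(k'-k)/k$ and $c=kn^{-2/3}$. The increment $U=\tS_{k'}(x)-\tS_k(x)$ is independent of $\tS_k(x)$ and has variance at most $\theta k$. Its mean differs from the integral in (\ref{eq:shell}), taken with $t=k$ and $t'=k'$, by at most
\[
s\min(\theta k,C\lambda)\leq Cs\lambda^{1/2}(\theta k)^{1/2}\leq C(\theta k)^{1/2}.
\]
Here we used $s\lambda^{1/2}\leq n^{-1/12+4\delta}$. Since $k^{-1}\leq\theta$, it follows that
\[
\P(x\in\tD_k\triangle\tD_{k'})\leq\P\{|\tS_k(x)|\leq|U|\}\leq Ck^{-1/2}(1+\E|U|)
\leq C\theta^{1/2}+C\theta k^{1/2}\{|m(x)|+w\}.
\]
Use this bound where $|m|\leq\theta^{-1/4}w$, and use (\ref{eq:cheb}) elsewhere. By (\ref{eq:strip}),
\[
\E\mu(\tD_k\triangle\tD_{k'})\leq Cw\theta^{1/4}+Ck^{1/2}w^2\theta^{1/2}\leq Cn^{-1/3}\omega(c)^{5/2}\theta^{1/4}.
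\]
Similarly, (\ref{eq:cheb}) gives $\E\mu(\tD_k)\leq Cw$. By (\ref{eq:hoeff}), w.o.p.\ for all such $k$ and $k'$,
\begin{equation}\label{eq:metric}
n^{1/3}\mu(\tD_k)\leq C\omega(c),\qquad
n^{1/3}\mu(\tD_k\triangle\tD_{k'})\leq C\omega(c)^{5/2}\theta^{1/4}+n^{-1/20}.
\end{equation}
\end{Step}

\begin{Step}\label{s:chain}
We prove tightness. Condition on data outside $A$ for which (\ref{eq:metric}) holds. Consider $J$ centered Poisson integrals with integrands bounded by one and variances at most $a$. By Bernstein's inequality, their largest absolute value has mean at most $C\{(a\log2J)^{1/2}+\log2J\}$.

Apply this bound along successive bisections of the integer interval $\cK'\cap[cn^{2/3},2cn^{2/3}]$. There are at most $C\ell$ levels, and level $i$ has at most $C2^i$ links, each with $\theta\leq C2^{-i}$. The conditional mean of $n^{-1/3}\max|Z_k|$ over the interval is therefore at most
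\begin{equation}\label{eq:chain}
C\omega(c)^{1/2}+C\sum_{1\leq i\leq C\ell}\Bigl[i^{1/2}\bigl\{\omega(c)^{5/2}2^{-i/4}+n^{-1/20}\bigr\}^{1/2}+in^{-1/3}\Bigr]\leq C\omega(c)^{5/4}.
\end{equation}
For fixed $c$, the terms with $i\geq i_0$ contribute $O(2^{-i_0/10})+o(1)$. Hence $G_n$ is asymptotically equicontinuous on compact intervals. Together with Step \ref{s:fdd}, this proves weak convergence to a continuous limit, and completes the proof of the theorem.

We record one further consequence. Since $\AR(c)\asymp\omega(c)^2$, we may divide (\ref{eq:chain}) by $\AR(c)$ and sum over dyadic values of $c$. This gives, for every $\eta>0$,
\begin{equation}\label{eq:tail}
\lim_{L\to\infty}\limsup_{n\to\infty}\P\Bigl\{\max_{c\notin[1/L,L]:\ cn^{2/3}\in\cK'}\frac{|G_n(c)|}{\AR(c)}>\eta\Bigr\}=0 .
\end{equation}
By weak convergence, $\sup_{c\notin[1/L,L]}|G(c)|/\AR(c)$ also tends to zero in probability as $L\to\infty$. Being monotone in $L$, it does so almost surely. \qed
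\end{Step}

\subsection*{Proof of Theorem \ref{thm:high}}

We work with sample size $n$. By (\ref{eq:known}) and (\ref{eq:conc}), when $d\geq2$ there is a deterministic sequence $\eta_n\to0$ such that w.o.p.
\begin{equation}\label{eq:AR}
\max_{k\in\cK}\Bigl|\frac{n^{4/(d+4)}\cE_k}{\AR(kn^{-4/(d+4)})}-1\Bigr|\leq\eta_n .
\end{equation}
In particular $\cE_k\asymp w^2$. Since $w\geq n^{-2/(d+4)}$ for every $k$,
\[
(w/n)^{1/2}/w^2=(nw^3)^{-1/2}\leq n^{-(d-2)/(2d+8)}.
\]
Let $d\geq3$ and $k^*=\lfloor\copt n^{4/(d+4)}\rfloor$. After enlarging $\eta_n$, (\ref{eq:dev}) gives
\[
(1-\eta_n)\cE_\hk\leq\hE_\hk\leq\hE_{k^*}\qquad\text{w.o.p.}
\]
These variables are bounded by one in absolute value, so $\E\,\cE_\hk\leq\{1+o(1)\}R_{n-1}(k^*)=\{1+o(1)\}R_n^*$. By (\ref{eq:AR}), and because $\AR(\widehat c)$ is bounded by a power of $n$,
\[
n^{4/(d+4)}\,\E\,\cE_\hk=\{1+o(1)\}\,\E\AR(\widehat c).
\]
As $\AR(\widehat c)\geq\AR(\copt)$, we conclude that $\AR(\widehat c)\to\AR(\copt)$ in mean. All three assertions follow from this and (\ref{eq:AR}). \qed

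\subsection*{Proof of Theorem \ref{thm:two}}

By Step \ref{s:chain}, the continuous process $\AR+G$ tends to infinity at both ends of $(0,\infty)$, so it attains its minimum. For $c\neq c'$,
\[
\Var\{G(c)-G(c')\}=\int_\cS\E|\xi_c-\xi_{c'}|\,d\sigma>0 .
\]
A continuous Gaussian process on a $\sigma$-compact metric space whose increments all have positive variance almost surely has at most one minimizer [Kim and Pollard (1990), Lemma 2.6]. Thus $c_\infty$ is well defined. The same display shows that $\AR(c')+G(c')<\AR(c)+G(c)$ with positive probability. Hence $\P(c_\infty=c)<1$ for every $c$.

Write $H_n(c)=n^{2/3}\hE_{\lfloor cn^{2/3}\rfloor}$. For $k=cn^{2/3}\in\cK\setminus\cK'$, we have $nw^3\geq n^{3\delta/2}$, so (\ref{eq:dev}) and (\ref{eq:AR}) give $H_n(c)\geq\AR(c)/2$ w.o.p. For $k\in\cK'$, (\ref{eq:decomp}), (\ref{eq:rem2}) and (\ref{eq:AR}) give $H_n(c)\geq\frac34\AR(c)-|G_n(c)|$ w.o.p. Since $H_n(1)=O_p(1)$, it follows from (\ref{eq:tail}) that $\log\widehat c=O_p(1)$.

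For every compact interval $I$, Theorem \ref{thm:gauss} implies that
\[
\inf_IH_n=\inf_I(\AR+G_n)+o_p(1).
\]
The lower bound uses $\inf_I\zeta_n\geq-o_p(1)$. The upper bound follows by restricting to a fine finite grid and using the asymptotic equicontinuity of $G_n$. So the infima of $H_n$ over finitely many compact intervals converge jointly in distribution to those of $\AR+G$.

If $\widehat c\in[1/L,u]$, where $u<L$, then $\inf_{[1/L,u]}H_n\leq\inf_{[1/L,L]}H_n$. Apply the portmanteau theorem to this closed condition and let $L\to\infty$. By tightness and the uniqueness of $c_\infty$, we get $\limsup_n\P(\widehat c\leq u)\leq\P(c_\infty\leq u)$. In the same way, $\limsup_n\P(\widehat c\geq u)\leq\P(c_\infty\geq u)$. Hence $\widehat c\stackrel{d}{\to}c_\infty$.

The limit law of $\cE_\hk/R_n^*$ now follows from (\ref{eq:AR}). Fatou's lemma gives
\[
\liminf_{n\to\infty}\E\,\cE_\hk/R_n^*\geq\E\AR(c_\infty)/\AR(\copt)>1 ,
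\]
as required. \qed

\subsection*{Proof of Theorem \ref{thm:one}}

Fix $\delta\in(0,1/10)$. If $k\leq n^{2/3-\delta}$, then both $h/w$ and $(nw^3)^{-1}$ are at most $k^{3/2}/n\leq n^{-3\delta/2}$. Theorem \ref{thm:unif} therefore shows that w.o.p.
\begin{equation}\label{eq:small}
\hE_k\geq\cE_k/2\qquad\text{for all }k\in\cK\text{ with }k\leq n^{2/3-\delta}.
\end{equation}
For larger $k$, use (\ref{eq:a}) with $g=g^*$ and $s=\ell^2w$. Here $M=1+s/h\prec n^{3\delta/2}$ and $V\leq n\mu(D_k)$. By (\ref{eq:strip}), $\mu(D_k)\leq\inf_{t>0}(\cE_k/t+Ct)\leq C\cE_k^{1/2}$. Thus w.o.p.
\begin{equation}\label{eq:large}
\cE_k-\hE_k\leq n^{\delta-1/2}\cE_k^{1/4}+n^{2\delta-1}\qquad\text{for all }k\in\cK\text{ with }k>n^{2/3-\delta}.
\end{equation}
By Young's inequality, these two bounds imply that w.o.p.\ $\cE_k\leq2\hE_k+Cn^{-2/3+4\delta/3}$ for all $k\in\cK$. Take $k=\hk$, use $\hE_\hk\leq\hE_{\lfloor n^{4/5}\rfloor}$, and take expectations with sample size $n$. This gives
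\begin{equation}\label{eq:up}
\E\,\cE_\hk\leq Cn^{-2/3+4\delta/3}.
\end{equation}

For the lower bound, we show that the criterion is substantially negative at one value of $k$ with probability bounded away from zero. Take $k=\lfloor n^{2/3+\delta}\rfloor$ and $s=\ell^2w$. Then $k\in\cK$, $w\asymp k^{-1/2}$ and $\tau\prec n^{-3\delta/4}$, so Step \ref{s:dec} applies. By (\ref{eq:rem}), $\Delta_k(\widetilde g_k)=o_p\{(nw)^{1/2}\}$. By Step \ref{s:loc} and (\ref{eq:strip}), w.o.p.\ $\cE_k\leq Cs^2=o\{(w/n)^{1/2}\}$. So (\ref{eq:decomp}) gives
\[
n\hE_k=Z_k+o_p\{(nw)^{1/2}\}.
\]

For $x\in A(w)$, (\ref{eq:mom}) and the central limit theorem give $\P(x\in\tD_k)\geq1/C$. The ratio $\mu\{\tD_k\cap A(w)\}/\mu\{A(w)\}$ thus lies in $[0,1]$ and has mean bounded away from zero. Moreover $\mu\{A(w)\}\geq w/C$, because $\cS$ is a nonempty subset of the interior of $\cR$. It follows that $\mu(\tD_k)\geq w/C$ with probability at least $1/C$.

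On that event, and given the data outside $A$, the variable $Z_k$ is a centered difference of independent Poisson variables with variance at least $nw/C\to\infty$. Another application of the central limit theorem shows that, with probability at least $1/C$,
\[
\hE_\hk\leq\hE_k\leq-C^{-1}n^{-2/3-\delta/4}.
\]
By Step \ref{s:loc}, this also holds with sample size $n$.

When this inequality holds together with (\ref{eq:small}) and (\ref{eq:large}), the first of those bounds forces $\hk>n^{2/3-\delta}$. The second then gives
\[
C^{-1}n^{-2/3-\delta/4}\leq n^{\delta-1/2}\cE_\hk^{1/4}+n^{2\delta-1}.
\]
The last term is negligible, so $\cE_\hk\geq C^{-1}n^{-2/3-5\delta}$ with probability at least $1/C$. Since $\delta$ can be taken arbitrarily small, this and (\ref{eq:up}) prove the theorem. \qed

\end{document}
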